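\documentclass[preprint,11pt]{elsarticle}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Lang}{\mathcal{L}}
\newcommand{\LPN}{\mathcal{L}_{\mathrm{PN}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Kup}{K^{\uparrow}}
\newcommand{\Kdown}{K^{\downarrow}}

\begin{document}
\begin{frontmatter}
\title{Generating a minimal-change Gray code for prefix normal words\\ in worst-case constant time per word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a prefix normal word, every prefix has at least as many $1$s as any substring of equal length. Burcsi, Fici, Lipt\'ak, Raman and Sawada generated these words in amortized $\Oh(\log^2 n)$ time each, with up to two swaps between successive words, and asked whether constant amortized time is possible. We give an algorithm that takes constant time per word in the worst case, with $\Oh(n)$ space and $\Oh(n)$ initialization. Successive words differ by one swap or one bit flip. The same bounds hold for every fixed weight, where each step is a single swap, and also for the cool-lex order used by Burcsi et al. The new order comes from a general result: every bubble language of fixed length and weight has a cyclic Gray code with one swap per step.
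\end{abstract}

\begin{keyword}
prefix normal words, bubble languages, combinatorial Gray code, combinatorial generation, loopless algorithm
\end{keyword}
\end{frontmatter}

\section{Introduction}

A binary word is \emph{prefix normal} if none of its substrings contains more $1$s than the equally long prefix. For length $4$, these words are
\[ 0000,\ 1000,\ 1001,\ 1010,\ 1100,\ 1101,\ 1110,\ 1111. \]
The word $1011$ is missing because it contains $11$ but begins with $10$. Fici and Lipt\'ak~\cite{FL11} introduced prefix normal words as a tool for binary jumbled pattern matching; see also~\cite{BFLRS17}. Balister and Gerke~\cite{BG19} proved that there are $2^{n-\Theta(\log^2 n)}$ of them of length $n$.

\subsection{Our contributions}

We study the exhaustive generation of prefix normal words. The best amortized bound we know of is $\Oh(\log^2 n)$ per word, due to Burcsi, Fici, Lipt\'ak, Raman and Sawada~\cite{BFLRS20}. It is an average over the words of all weights, where the \emph{weight} of a word is its number of $1$s. Their algorithm lists each weight in \emph{cool-lex} order, making up to two swaps per step. The best worst-case bound we know of is $\Oh(n)$ per word, due to Cicalese, Lipt\'ak and Rossi~\cite{CLR18}. Open Problem~3 of~\cite{BFLRS20} asks for constant amortized time.

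Our main result, Theorem~\ref{thm:main}, solves this problem in a strong form.
\begin{itemize}
\item The time between successive words is $\Oh(1)$ \emph{in the worst case}. Space and initialization time are $\Oh(n)$.
\item These bounds hold for all words of length $n$, and also for \emph{each fixed weight}.
\item Successive words of equal weight differ by \emph{one swap}, and the weight is increased by \emph{one bit flip}. Alternatively, the algorithm can output the cool-lex listing of~\cite{BFLRS20} within the same bounds.
\end{itemize}
One swap is the smallest possible change between words of equal weight. Bit flips alone do not suffice in general either: of the eight words above, five have even weight and three have odd weight. Table~\ref{tab:seven} shows the new listing for $n=7$.

\begin{table}[ht]
\centering\small
\begin{tabular}{cccccccc}
$d=0$&$d=1$&$d=2$&$d=3$&$d=4$&$d=5$&$d=6$&$d=7$\\ \midrule
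0000000&1000000&1100000&1110000&1111000&1111100&1111110&1111111\\
&&1001000&1010100&1110010&1101101&1111101&\\
&&1000100&1100100&1100110&1110101&1110111&\\
&&1000010&1100010&1101010&1110011&1111011&\\
&&1000001&1010010&1101001&1101011&&\\
&&1010000&1010001&1100011&1111001&&\\
&&&1001001&1100101&1111010&&\\
&&&1100001&1010101&1110110&&\\
&&&1101000&1110001&&&\\
&&&&1110100&&&\\
&&&&1101100&&&
\end{tabular}
\caption{The new Gray code for $n=7$, read column by column; $d$ is the weight.}\label{tab:seven}
\end{table}

Our second contribution concerns all \emph{bubble languages}, a class that contains the prefix normal words. Ruskey, Sawada and Williams~\cite{RSW12} showed that cool-lex order lists the words of fixed length and weight in any bubble language with at most two swaps per step. Theorem~\ref{thm:swap} gives a cyclic order with exactly one swap per step.

\subsection{Related work}

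Bubble languages, and their generation by means of language-specific oracles, are due to Ruskey, Sawada and Williams~\cite{RSW12,SW12}. They were first applied to prefix normal words in~\cite{BFLRS14}, the conference precursor of~\cite{BFLRS20}. From these papers we take the computation tree, the bubble property of prefix normal words, and the idea of passing information about a fixed suffix down the tree. Lemma~\ref{lem:U} below is a reformulation of their membership criterion.

Sawada, Williams and Wong~\cite{SWW} later gave a cyclic Gray code for prefix normal words that changes at most two bits per step, with amortized time $\Oh(n^{1.864})$ per word. Gray codes with one swap per step are known for particular families, such as necklaces of fixed weight~\cite{WS96,Ueda00}; see M\"utze's survey~\cite{Mutze}. We have not found such a result for bubble languages in general.

Two general ideas also play a role. Listing subtrees in alternating directions is familiar from Sekanina's theorem on cubes of graphs (see~\cite[Sec.~2]{Mutze}). Charging the work at a node to its descendants is a standard device in enumeration, developed systematically by Uno~\cite{Uno15}.

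\subsection{Overview}

Section~\ref{sec:prelim} fixes notation and describes the computation tree. Section~\ref{sec:bubble} constructs the one-swap Gray code for bubble languages. Section~\ref{sec:pn} develops and analyses the algorithm for prefix normal words. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

For a binary language $\Lang$, let $\Lang(n,d)$ be the set of its words of length $n$ and weight $d$. The language of prefix normal words is $\LPN$. A \emph{swap} exchanges a $0$ and a $1$ at arbitrary positions. Two words are \emph{adjacent} if they differ by one swap.

We use a random access machine with $\Oh(\log n)$-bit registers and measure space in registers. A generation algorithm keeps the current word in an array and calls \textsc{Visit} once for each word. As usual, the time spent inside \textsc{Visit} is not counted. The \emph{delay} is the maximum time between two successive visits. Algorithms with constant delay are called \emph{loopless}~\cite{Ehrlich73}.

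\subsection{Prefix normal words}

For a word of weight $d\ge1$ and $1\le j\le d$, let $z_j$ be the number of $0$s before its $j$th $1$. Put $z_j=\infty$ for $j>d$. The next lemma restates the characterization of prefix normal words by the positions of their $1$s~\cite{FL11,BFLRS17}.

\begin{lemma}\label{lem:z}
A word of weight $d\geq 1$ is prefix normal if and only if
\begin{equation}\label{eq:super}
z_{a+j-1}\ \ge\ z_a+z_j\qquad\text{for all } a,j\ge1 \text{ with } a+j-1\le d.
\end{equation}
\end{lemma}

\begin{proof}
The word is prefix normal exactly when, for each $j$, no substring with $j$ ones is shorter than the shortest prefix with $j$ ones. This prefix has $z_j$ zeros. The substring from the $a$th to the $(a+j-1)$th $1$ has $z_{a+j-1}-z_a$ zeros.
\end{proof}

Condition~\eqref{eq:super} is symmetric in $a$ and $j$, so it suffices to check it for $j\le a$.

\subsection{Bubble languages and their computation tree}

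A language $\Lang$ is a \emph{bubble language} if it is closed under replacing the first occurrence of $01$ in a word by $10$. We use the following result.

\begin{theorem}[{\cite[Thm.~5.1]{BFLRS20}}]\label{thm:isbubble}
The prefix normal words form a bubble language.
\end{theorem}

Fix $0<d<n$. Each word $v$ of length $n$ and weight $d$ has a unique factorization
\[ v=1^s0^t\gamma,\qquad s\ge0,\quad t\ge1,\quad \gamma \text{ empty or beginning with } 1. \]
Throughout, $s,t,\gamma$ refer to the word $v$ under discussion. If $s\geq1$, the \emph{children} of $v$ are
\[ v\cdot i=1^{s-1}0^i10^{t-i}\gamma\qquad(1\le i\le t). \]
This arranges all words of length $n$ and weight $d$ in a tree with root $1^d0^{n-d}$. The subtree of $v$ consists of those that end in $\gamma$.

Replacing the first $01$ of $v\cdot i$ by $10$ gives $v\cdot(i-1)$ if $i>1$, and $v$ if $i=1$. So for a bubble language $\Lang$, the set $\Lang(n,d)$ is closed under taking parents and left siblings~\cite[Prop.~4.2]{BFLRS20}. From now on, a \emph{node} is a word of $\Lang(n,d)$. The children of a node $v$ that lie in $\Lang$ are $v\cdot1,\dots,v\cdot U(v)$ for some $U(v)\ge0$. We write $T(v)$ for the set of nodes in the subtree of $v$, including $v$.

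Taking the first child $r$ times leads from $v=v^{[0]}$ to
\[ v^{[r]}=1^{s-r}01^r0^{t-1}\gamma\qquad(1\le r\le s). \]
Let $\lambda(v)$ be the largest $r$ with $v^{[r]}\in\Lang$. We call $v^{[0]},\dots,v^{[\lambda(v)]}$ the \emph{spine} of $v$. For $r\ge1$, the first run of $0$s in $v^{[r]}$ has length one, so $v^{[r]}$ has at most one child. Therefore
\begin{equation}\label{eq:partition}
T(v)=\{v^{[0]},\dots,v^{[\lambda(v)]}\}\ \cup\ T(v\cdot2)\cup\dots\cup T(v\cdot U(v)),
\end{equation}
and the union is disjoint.

Our recursions follow~\eqref{eq:partition}. They are thus applied only to the root and to nodes $v\cdot i$ with $i\ge2$. We call these nodes \emph{heads}. Every head has $t\ge2$ or empty $\gamma$. Cool-lex order is the post-order of the tree, which lists $T(v)$ as
\begin{equation}\label{eq:cool}
C(v)=v^{[\lambda(v)]},\dots,v^{[1]},\ C(v\cdot2),\dots,C(v\cdot U(v)),\ v.
\end{equation}

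\section{A One-Swap Gray Code for Bubble Languages}\label{sec:bubble}

In this section, $\Lang$ is an arbitrary bubble language.

\begin{lemma}\label{lem:adjacent}
Let $v$ be a node. The words $(v\cdot i)^{[r]}$ are all adjacent to $v$. Two distinct such words are adjacent if they have the same $i$ or the same $r$. In particular, the words on the spine of $v$ are pairwise adjacent.
\end{lemma}

\begin{proof}
The word $(v\cdot i)^{[r]}$ arises from $v$ by moving the $1$ in position $s-r$ to position $s+i$. This gives the first two statements. For the third, note that $v^{[r+1]}=(v\cdot1)^{[r]}$.
\end{proof}

We will enter and leave each subtree through the first three words of its spine.

\begin{definition}
The \emph{type} of a node $v$ is $\tau(v)=\min\{\lambda(v),2\}$. The \emph{valid pairs} for $v$ are $(0,0)$ if $\tau(v)=0$, and otherwise the pairs $(r,\tau(v))$ and $(\tau(v),r)$ with $0\le r<\tau(v)$.
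\end{definition}

\begin{lemma}\label{lem:G}
For every head $v$ and every valid pair $(a,b)$, there is a listing $G(v,a,b)$ of $T(v)$ that starts with $v^{[a]}$, ends with $v^{[b]}$, and has successive words adjacent.
\end{lemma}

\begin{proof}
We use induction on $|T(v)|$. If $\tau(v)=0$, then $T(v)=\{v\}$ and the listing consists of $v$. Otherwise let $q=U(v)-1$, and arrange $v\cdot2,\dots,v\cdot U(v)$ as $x_1,\dots,x_q$ with $\tau(x_1)\le\dots\le\tau(x_q)$. Define
\begin{equation}\label{eq:rows}
r_0=0,\qquad
r_j=\begin{cases}0&\text{if } r_{j-1}=\tau(x_j),\\ \tau(x_j)&\text{otherwise,}\end{cases}
\qquad(1\le j\le q).
\end{equation}
Then $r_j\le\tau(x_j)$ for all $j$, so $r_{j-1}\le\tau(x_j)$ by the choice of the arrangement. Hence $(r_{j-1},r_j)$ and $(r_j,r_{j-1})$ are valid for $x_j$, and we can form the lists
\begin{align*}
\Kup&=v\cdot1,\ G(x_1,r_0,r_1),\ \dots,\ G(x_q,r_{q-1},r_q),\ v,\\
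\Kdown&=v,\ G(x_q,r_q,r_{q-1}),\ \dots,\ G(x_1,r_1,r_0),\ v\cdot1.
\end{align*}
If $q\ge1$, the pairs of words at the junctions are
\[ \{v\cdot1,\,x_1\},\qquad \{x_j^{[r_j]},\,x_{j+1}^{[r_j]}\}\quad(1\le j<q),\qquad \{x_q^{[r_q]},\,v\}. \]
If $q=0$, the only pair is $\{v\cdot 1,v\}$. All of these pairs are adjacent by Lemma~\ref{lem:adjacent}.

By~\eqref{eq:partition}, each of the two lists contains all of $T(v)$ except for the words of
\[ Q=v^{[2]},\dots,v^{[\lambda(v)]}, \]
which is empty if $\tau(v)=1$. With $Q^R$ denoting the reverse of $Q$, define $G(v,a,b)$ as follows.
\begin{equation}\label{eq:G}
\begin{array}{c|cc|cccc}
(a,b)&(1,0)&(0,1)&(2,0)&(2,1)&(1,2)&(0,2)\\ \hline
\rule{0pt}{2.6ex}G(v,a,b)&\Kup&\Kdown&Q,\Kup&Q,\Kdown&\Kup,Q^R&\Kdown,Q^R
\end{array}
\end{equation}
Each list has the required first and last word. Each new pair of successive words lies on the spine of $v$, and is therefore adjacent.
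\end{proof}

The proof allows any arrangement of children of equal type, and $\Kup$ and $\Kdown$ need not use the same one. We fix the following rule: \emph{in both lists, subtrees of children $v\cdot i$, $i\geq2$, of equal type appear in increasing order of $i$.}

\begin{theorem}\label{thm:swap}
Let $\Lang$ be a bubble language. Every non-empty set $\Lang(n,d)$ has a listing that starts with $1^d0^{n-d}$ and in which successive words differ by one swap. If there are at least two words, the last and the first also differ by one swap. If $d<n$, the last word differs from $1^{d+1}0^{n-d-1}$ by one bit flip.
\end{theorem}

\begin{proof}
The cases $d=0$ and $d=n$ are trivial. Otherwise let $v$ be the root and $\tau=\tau(v)$, and take $G(v,0,\tau)$. Its last word is $1^{d-\tau}01^{\tau}0^{n-d-1}$. This word is adjacent to $v$ if $\tau>0$, and flipping its first $0$ gives $1^{d+1}0^{n-d-1}$.
\end{proof}

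\section{A Loopless Algorithm for Prefix Normal Words}\label{sec:pn}

From now on $\Lang=\LPN$ and $0<d<n$, so every node has $s\ge1$. To follow~\eqref{eq:cool} or~\eqref{eq:G} with constant delay, we need $\lambda(v)$ and $U(v)$ in constant time for each head $v$.

A constant number of counters determines $\lambda(v)$, and also $U(v)$ when $t\le3$. For larger $t$ we use a table inherited from the parent. We show that whenever the table of $v$ is expensive, the subtree $T(v\cdot3)$ is large. This subtree needs no tables, so the table of $v$ can be built while it is being listed.

\subsection{Children and spines}

For a node $v$ and $j\geq1$, let $D_j(v)$ be the least number of $0$s in a substring of $\gamma$ with $j$ ones:
\begin{equation}\label{eq:Ddef}
D_j(v)=\min\{z_{a+j-1}-z_a:\ s<a\le d-j+1\},\qquad \min\emptyset=\infty.
\end{equation}
Passing from $v$ to $v\cdot i$ changes $z_s$ from $0$ to $i$ and leaves all other $z_j$ unchanged. It adds one term, $a=s$, to the minimum. Thus
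\begin{equation}\label{eq:Drec}
D_j(v\cdot i)=\min\{D_j(v),\ z_{s+j-1}-i\}\qquad(j\ge2).
\end{equation}

\begin{lemma}[cf.~{\cite[Lemma~5.2]{BFLRS20}}]\label{lem:U}
Every node $v$ satisfies $U(v)=\min\{t,\ \lfloor z_{2s-1}/2\rfloor,\ D_s(v)\}$.
\end{lemma}

\begin{proof}
If $s=1$, the children of $v$ begin with $0$ and are not prefix normal. As $z_1=0$, both sides are $0$.

Let $s\ge2$ and $1\le i\le t$. We check~\eqref{eq:super} for $v\cdot i$. The inequalities with $a=1$ or $j=1$ are trivial, and those not involving $z_s$ are inherited from $v$. So let $a,j\ge2$. If $a+j-1=s$, the right side is $0$. By symmetry, only the case $j=s$ remains, which reads $z_{a+s-1}\ge z_a+i$. For $a<s$, this holds because $z_a=0$ and $z_{a+s-1}\ge z_{s+1}=t$. For $a=s$, it says $z_{2s-1}\ge2i$. The inequalities for $a>s$ together say $D_s(v)\ge i$.
\end{proof}

For $b\in\{1,2,3\}$, let $\rho_b(v)$ be the largest number of $1$s in a substring of $\gamma$ with fewer than $b$ zeros. Let $\pi_b(v)$ be the same maximum taken over the prefixes of $\gamma$, and put $\pi_b(v)=0$ for $b\le0$. In particular, $\rho_1(v)$ is the length of a longest run of $1$s in $\gamma$. By definition,
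\begin{equation}\label{eq:threshold}
D_j(v)\ge b\iff j>\rho_b(v).
\end{equation}

The \emph{label} of $v$ consists of $s$, $t$ and the six numbers $\pi_b(v),\rho_b(v)$. These six numbers are $0$ at the root. In the child $v\cdot i$, the suffix $\gamma$ is replaced by $10^{t-i}\gamma$, so
\begin{equation}\label{eq:label}
\pi_b(v\cdot i)=1+\pi_{b-(t-i)}(v),\qquad \rho_b(v\cdot i)=\max\{\rho_b(v),\ \pi_b(v\cdot i)\}.
\end{equation}
Hence the label of any child can be computed from the label of $v$ in constant time. Since $\pi_b(v\cdot i)\le1+\rho_b(v)$, we have $\rho_b(v)\le\rho_b(v\cdot i)\le\rho_b(v)+1$. The \emph{slack}
\[ h(v)=s-\rho_3(v) \]
therefore satisfies
\begin{equation}\label{eq:slack}
h(v)-2\ \le\ h(v\cdot i)\ \le\ h(v)-1.
\end{equation}

\begin{lemma}\label{lem:lambda}
Let $v$ be a head and $u=U(v)$.
\begin{enumerate}
\item $\lambda(v)=\min\{\lfloor s/2\rfloor,\ s-\rho_1(v)\}$.
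\item If $u\ge3$, then $\tau(v\cdot2)=\dots=\tau(v\cdot(u-1))\ge\tau(v\cdot u)$.
\item If $h(v)\ge5$, then $\tau(v\cdot i)=2$ for all $2\le i\le u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $1\le r\le s$. We claim that $v^{[r]}$ is prefix normal if and only if it has no run of more than $s-r$ ones. The condition is necessary, as $v^{[r]}$ begins with $1^{s-r}0$. For sufficiency, check~\eqref{eq:super} for $v^{[r]}$ with $j\le a$. If $j\le s-r$, then $z_j=0$ and the inequality is trivial. If $j>s$, it is inherited from $v$. Otherwise $z_j=1$, and the inequality says that $j$ successive $1$s do not all belong to one run. This holds because $j>s-r$.

Since $v$ is a head, $t\geq2$ or $\gamma$ is empty. So the runs of $1$s in $v^{[r]}$ are $1^{s-r}$, $1^r$ and those of $\gamma$. The condition becomes $r\le s-r$ and $\rho_1(v)\le s-r$, which gives the formula.

(2) By~\eqref{eq:label}, $\rho_1(v\cdot i)=\max\{\rho_1(v),1\}$ for $i<t$, and $\rho_1(v\cdot t)$ is at least this large. Apply~(1) to the heads $v\cdot i$ with $i\ge2$.

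(3) We have $\lfloor(s-1)/2\rfloor\ge2$ and $(s-1)-\rho_1(v\cdot i)\ge h(v\cdot i)\ge3$. Apply~(1) again.
\end{proof}

The next lemma supplies the time for building tables.

\begin{lemma}\label{lem:room}
If a node $v$ has $t\ge3$ and $h(v)\ge2$, then $U(v)\ge3$ and $|T(v\cdot3)|\ge h(v)^3/64$.
\end{lemma}

\begin{proof}
Let $e=\lfloor h(v)/2\rfloor\ge1$. Consider the $\binom{e+2}{3}$ words
\[ y=1^{s-e}\,x\,1\,0^{t-3}\gamma,\qquad x \text{ any word with three $0$s and $e-1$ ones}. \]
They all lie in the subtree of $v\cdot3$, and one of them is $v\cdot 3$ itself. We show that each is prefix normal, by checking~\eqref{eq:super} for $y$ with $j\le a$.

If $j\le s-e$, then $z_j=0$ and the inequality is trivial. If $j>s$, it is inherited from $v$. Otherwise $s-e<j\le s$ and $z_j\le3$. Consider the substring from the $a$th to the $(a+j-1)$th $1$. Since $a>s-e$, at most $e$ of its $j$ ones lie outside $\gamma$. The number of its ones inside $\gamma$ is therefore at least
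\[ j-e\ \ge\ s-2e+1\ >\ \rho_3(v). \]
So the substring contains at least three $0$s, that is, $z_{a+j-1}-z_a\ge3\ge z_j$.

Finally, $\binom{e+2}{3}\ge(e+1)^3/8\ge h(v)^3/64$ for $e\ge1$.
\end{proof}

\subsection{A constant-time oracle}

\begin{definition}
A node $v$ is \emph{heavy} if $t\ge4$ and $h(v)\ge1$, and \emph{light} otherwise.
\end{definition}

If $v\cdot i$ is heavy, then $i\ge4$, and $v$ is heavy by~\eqref{eq:slack}. Thus all descendants of a light node are light. In particular, all nodes of $T(v\cdot i)$ are light when $i\le3$.

Put $H=\lceil\sqrt n\,\rceil+5$. The \emph{table} of a heavy node $v$ consists of
\begin{itemize}
\item the $h(v)-1$ values $D_j(v)$ with $\rho_3(v)<j<s$, if $h(v)\le H$;
\item the single value $D_{s-1}(v)$, if $h(v)>H$.
\end{itemize}
The cut-off at $H$ serves to keep the space linear.

\begin{lemma}\label{lem:oracle}
Let $v$ be a head. Suppose that we have the label of $v$, the array $z$ of $v$, and, if $v$ is heavy and not the root, the table of its parent.
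\begin{enumerate}
\item $U(v)$ can be computed in $\Oh(1)$ time.
\item If $v$ is heavy, its table can be computed in at most $c\,h(v)^3$ steps, for an absolute constant $c$. The computation needs $\Oh(1)$ additional space and reads only entries $z_j$ with $j>s$.
\item The tables of the heavy nodes on any path from the root take $\Oh(n)$ space in total.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v$ be light. Then $t\le3$, or $h(v)\le0$ and so $D_s(v)\le2$ by~\eqref{eq:threshold}. In either case we may replace $D_s(v)$ in Lemma~\ref{lem:U} by
\[ \min\{D_s(v),3\}=\bigl|\{b\in\{1,2,3\}:\rho_b(v)<s\}\bigr|, \]
which can be read off the label.

Let $v$ be heavy. If $v$ is the root, then $D_s(v)=\infty$. Otherwise let $p$ be its parent. Then $v=p\cdot t$, the first run of $1$s in $p$ has length $s+1$, and
\[ s>\rho_3(v)\ge\max\{\rho_3(p),1\}. \]
So $D_s(p)$ is in the table of $p$, whichever form that table has. We obtain $D_s(v)$ from~\eqref{eq:Drec} and apply Lemma~\ref{lem:U}.

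(2) Write $h=h(v)$. At the root all entries are $\infty$. For any other $v$, with parent $p$, there are three cases.
\begin{itemize}
\item $h>H$. Evaluate~\eqref{eq:Ddef} for $j=s-1$. This takes time $\Oh(n)=\Oh(h^2)$.
\item $h\le H$ and $h(p)\le H$. Every index $j$ with $\rho_3(v)<j<s$ is at least $2$ and occurs in the table of $p$. So~\eqref{eq:Drec} gives the table of $v$ in time $\Oh(h)$.
\item $h\le H<h(p)$. By~\eqref{eq:slack}, $h\ge H-1\ge\sqrt n$. Evaluate~\eqref{eq:Ddef} for each entry. This takes time $\Oh(nh)=\Oh(h^3)$.
\end{itemize}
In each case only entries $z_j$ with $j>s$ are read.

(3) By~\eqref{eq:slack}, the nodes on a path have distinct slacks. The tables with $h(v)\le H$ therefore have at most $H^2/2=\Oh(n)$ entries in total. There are at most $n$ other tables, each with one entry.
\end{proof}

\subsection{The algorithm}

Algorithm~\ref{alg:gen} lists $T(v)$ for a head $v$. The word $w$ and its array $z$ are global, and they describe $v$ at the start and at the end of the call. The parameter $v$ is passed as a label. Tables are kept on the recursion stack. The routine \textsc{Swap}$(i,j)$ exchanges $w_i$ and $w_j$, and does nothing if $i=j$.

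The \emph{items} of a call are the spine words and the recursive sublists that make up $G(v,a,b)$ in~\eqref{eq:G}. To obtain cool-lex order, take the items from~\eqref{eq:cool} instead and ignore $a$ and $b$. A \emph{job} is a computation of a table as in Lemma~\ref{lem:oracle}(2), which is suspended and resumed by the algorithm.

\begin{algorithm}[ht]
\small
\caption{Listing the prefix normal words in the subtree of a head $v$.}\label{alg:gen}
\begin{algorithmic}[1]
\Procedure{Gen}{$v,a,b$}
\State compute $\lambda(v)$ and $U(v)$ \Comment{Lemmas~\ref{lem:lambda}(1) and~\ref{lem:oracle}(1)}
\If{$v$ is heavy and $h(v)\le4$} compute the table of $v$ \label{line:small}\EndIf
\For{each item of the call, in order}
  \If{the item is a spine word $v^{[r]}$}
    \State if a job is pending, advance it by up to $64c$ steps \label{line:work}
    \State \Call{Swap}{$s+1-r,\,s+1$};\quad \textsc{Visit}();\quad \Call{Swap}{$s+1-r,\,s+1$}
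  \Else \Comment{the item is a sublist $G(v\cdot i,a',b')$}
    \If{$v$ is heavy, $h(v)\ge5$ and $i=3$} start the job for the table of $v$ \EndIf
    \State \Call{Swap}{$s,\,s+i$};\quad $z_s\gets i$
    \State \Call{Gen}{$v\cdot i,\,a',\,b'$} \Comment{label computed by~\eqref{eq:label}}
    \State \Call{Swap}{$s,\,s+i$};\quad $z_s\gets0$
  \EndIf
\EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

\begin{lemma}\label{lem:ready}
When \textsc{Gen} is started at the root, at most one job is pending at any time. The table of each heavy node is complete and correct before any of its heavy children is entered.
\end{lemma}

\begin{proof}
We argue by induction along the execution. Let $v$ be heavy. When $v$ is entered, the table of its parent, if there is one, is available and remains so throughout the call. If $h(v)\le4$, the table of $v$ is computed in line~\ref{line:small}.

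Let $h(v)\ge5$. By Lemma~\ref{lem:lambda}(3) and our rule for equal types, the children $v\cdot2,\dots,v\cdot U(v)$ are entered in increasing order. This is also true in cool-lex order. By Lemma~\ref{lem:room}, the child $v\cdot3$ exists. Since a heavy child has $i\ge4$, it is entered only after the call for $v\cdot3$ has returned.

That call meets only light nodes, so it starts no other job. It changes no $z_j$ with $j>s$, so the input of the job for $v$ stays fixed. By Lemma~\ref{lem:room}, it executes line~\ref{line:work} at least $h(v)^3/64$ times. This provides the $c\,h(v)^3$ steps that the job needs.
\end{proof}

\begin{lemma}\label{lem:next}
In each call, every item, including its parameters, can be determined in $\Oh(1)$ time.
\end{lemma}

\begin{proof}
The spine words are specified by a counter bounded by $\lambda(v)$, and the claim is clear for~\eqref{eq:cool}. Consider $\Kup$ and $\Kdown$, and let $u=U(v)$. The type of any child $v\cdot i$ with $i\ge 2$ is available in constant time from~\eqref{eq:label} and Lemma~\ref{lem:lambda}(1).

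By Lemma~\ref{lem:lambda}(2), the list $\Kup$ takes the children in the order $2,\dots,u$, except that $u$ comes first if $\tau(v\cdot u)<\tau(v\cdot2)$. The numbers $r_j$ are computed one after another from~\eqref{eq:rows}.

The list $\Kdown$ takes the children in the order $2,\dots,u$, so $x_j=v\cdot(u+1-j)$. Here the numbers $r_j$ are needed in reverse order. We compute $r_1$ and $r_2$ directly. The nodes $x_2,\dots,x_q$ have a common type $\tau$, so $r_2,r_3,\dots$ alternate between $0$ and $\tau$. Hence $r_j$ is determined by $r_2$ and the parity of $j$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $0\le d_1\le d_2\le n$. The prefix normal words of length $n$ with weight between $d_1$ and $d_2$ can be generated, by increasing weight, with $\Oh(1)$ worst-case delay, $\Oh(n)$ initialization time and $\Oh(n)$ space. This holds for each of the following orders.
\begin{enumerate}
\item A Gray code in which successive words of equal weight differ by one swap, and successive words of different weight differ by one bit flip. The listing of each single weight is cyclic.
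\item The order of~\cite{BFLRS20}, in which each weight is listed in cool-lex order.
\end{enumerate}
\end{theorem}

\begin{proof}
Compute $H$, set $w=1^{d_1}0^{n-d_1}$, and fill $z$ with zeros. The convention $z_j=\infty$ for $j>d$ is implemented by comparing $j$ with $d$. For $d=d_1,\dots,d_2$, visit $w$ if $d\in\{0,n\}$, and otherwise call \textsc{Gen}$(v,0,\tau(v))$ at the root $v=1^d0^{n-d}$. The call restores $w$ and $z$, so setting $w_{d+1}=1$ prepares the next weight in constant time.

By Lemma~\ref{lem:ready}, the hypotheses of Lemma~\ref{lem:oracle} hold in every call. The algorithm therefore outputs the lists~\eqref{eq:G} or~\eqref{eq:cool}. The Gray code properties in~(1) follow from Theorems~\ref{thm:isbubble} and~\ref{thm:swap}.

In both~\eqref{eq:cool} and~\eqref{eq:G}, the first and the last item of every call are spine words. So between two successive visits, at most one call returns and at most one call begins. Beginning a call takes constant time by Lemmas~\ref{lem:lambda}(1) and~\ref{lem:oracle}; line~\ref{line:small} costs at most $64c$ steps. Finding the next item takes constant time by Lemma~\ref{lem:next}, and line~\ref{line:work} is executed once per visit. Hence the delay is $\Oh(1)$.

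The recursion depth is at most $n$, and each call uses $\Oh(1)$ space apart from its table. By Lemma~\ref{lem:oracle}(3), the total space is $\Oh(n)$.
\end{proof}

Only $\Oh(1)$ entries of $w$ are touched between two visits. So the positions in which successive words differ can also be reported in constant time.

\medskip
\noindent\emph{Remark (a cyclic code for all weights).} For $n\ge2$, no listing of all prefix normal words by single swaps and flips is cyclic, since $0^n$ has only the neighbour $10^{n-1}$. If any change of at most two bits is allowed, as in~\cite{SWW}, we obtain a cyclic code with the bounds of Theorem~\ref{thm:main}. Following a remark in~\cite{BFLRS20}, separate the weights by parity. List the weights $d\equiv n\pmod 2$ upwards using $G(v,0,\tau(v))$, where $v$ is the root. Then list the other weights downwards using $G(v,\tau(v),0)$. The words $1^{d-\tau}01^\tau0^{n-d-1}$ and $1^{d+2}0^{n-d-2}$ differ in two bits. The junctions between weights $n$ and $n-1$, and between weights $0$ and $1$, are single flips.

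\medskip
\noindent\emph{Remark (the earlier algorithm).} The algorithm of~\cite{BFLRS20} spends time proportional to the \emph{critical prefix length} $s+t$ on each word other than a root. No sharper analysis of it can give constant amortized time. Indeed, let $k=\lceil\frac12\log_2n\rceil$. At most
\[ 2^n(1-2^{-k})^{\lfloor n/k\rfloor}=2^{n-\Omega(\sqrt n/\log n)} \]
words of length $n$ avoid $1^k$. There are $2^{n-\Theta(\log^2n)}$ prefix normal words~\cite{BG19}, so almost all of them contain $1^k$, and hence begin with $1^k$. The average of $s+t$ is thus $\Omega(\log n)$.

\section{Conclusion and Open Problems}\label{sec:conclusion}

Prefix normal words, of all weights or of any fixed weight, can be generated looplessly in linear space, with a single swap or flip per step. The analysis is local to each subtree and uses no estimate of the total number of prefix normal words. The one-swap order exists for every bubble language. We leave the following questions open.
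\begin{enumerate}
\item For which $n$ can the prefix normal words be listed by single bit flips alone? Such a listing exists for $n\leq 3$, but not for $n=4$.
\item For which other bubble languages can the order of Theorem~\ref{thm:swap} be generated looplessly?
\item Is the average critical prefix length of a prefix normal word $\Oh(\log n)$, as conjectured in~\cite{BFLRS14}? Our algorithm does not depend on this conjecture, and we do not settle it.
\end{enumerate}

\end{document}
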